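\documentclass[11pt]{article}

\usepackage{latexsym, amssymb, amsmath}

\newtheorem{prop}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mS}{\mathbb{S}^3}
\newcommand{\bg}{\bar{g}}
\newcommand{\ep}{\epsilon}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\pf}{\noindent \emph{Proof}: }
\newcommand{\finish}{\hfill$\Box$}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\begin{document}

\title{A Note on Horizons in Conformal Blow-ups of the Three-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Miao says that if a metric $g$ on $S^3$ has $Ric(g)\geq 2g$ and at least half the volume of the unit sphere, then its blow-up by a Green's function of the conformal Laplacian contains no closed minimal surface. We give a short proof. The known arguments rest on monotone quantities, either along the weak inverse mean curvature flow or along the level sets of a harmonic function. We replace them with one integration by parts in a conformally related metric.
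\end{abstract}

\section{Introduction}

In a time-symmetric initial data set for the Einstein equations, the apparent horizons are the closed minimal surfaces. Schoen and Yau \cite{SY} proved that enough concentration of matter forces a horizon to appear. For vacuum data on $\R^3$, neither matter nor topology can account for a horizon, and one would like to know which features of the metric do.

Such data can be built from a smooth metric $g$ on $S^3$. Write $L_g=-8\Delta_g+R(g)$ for its conformal Laplacian, where $R(g)$ is the scalar curvature, and
\begin{equation}
Y(S^3,[g])=\inf_{0\neq v\in W^{1,2}(S^3)}
\frac{\int_{S^3}\left(8|\nabla v|_g^2+R(g)v^2\right)dV_g}
{\left(\int_{S^3}v^6\,dV_g\right)^{1/3}}
\end{equation}
for the Yamabe constant of its conformal class. When this constant is positive, $L_g$ has a positive Green's function $G$ with pole at any given point $P$. The \emph{blow-up} $(S^3\setminus\{P\},G^4g)$ is scalar flat and asymptotically flat, and another choice of metric in $[g]$ only rescales it. By a \emph{horizon} we mean a closed embedded minimal surface in the blow-up.

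Beig and \'O Murchadha \cite{BO}, and later Yan \cite{Yan}, found horizons when $R(g)$ is positive and suitably small. Miao \cite{Miao06} found them for thin Berger spheres, which have positive Ricci curvature. He also showed that a Ricci lower bound together with large volume rules them out. His proof combines a Sobolev inequality of Ilias \cite{Ilias} with an upper bound for the Yamabe constant that is essentially due to Bray and Neves \cite{BN}. The upper bound is the hard part. It uses the outermost minimal surface and the weak inverse mean curvature flow of Huisken and Ilmanen \cite{HI}.

Mazurowski and Yao \cite{MY} reproved the Bray--Neves bound with a harmonic function in place of the flow. Theirs is the simplest earlier argument we know, and the closest to ours. It quotes from \cite{Miao22} a monotonicity theorem and a sharp boundary estimate, applies the former to a one-parameter family of conformal metrics, optimizes the parameter, and compares the outcome with the Schwarzschild manifold. Related monotone quantities appear in \cite{MW,AMO,Oronzio}.

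This note gives a direct proof of Miao's theorem. We write $\mS$ for the unit sphere, whose volume is $2\pi^2$.

\bigskip

\noindent\textbf{Theorem} (Miao \cite{Miao06})
\emph{Suppose the conformal class $[g]$ on $S^3$ contains a metric of positive Ricci curvature, and put
\[
V_{max}(S^3,[g])=\sup\{Vol(S^3,\bg)\ |\ \bg\in[g],\ Ric(\bg)\geq 2\bg\}.
\]
If $V_{max}(S^3,[g])\geq\frac12Vol(\mS)$, then for every $P\in S^3$ the blow-up $(S^3\setminus\{P\},G^4g)$ contains no horizon.}

\bigskip

Like Miao, we bound the Yamabe constant from both sides, and the lower bound is that of Ilias. For the upper bound we borrow three ideas: the test function of \cite{BN,MY}, the ``cylindrical'' conformal change that Agostiniani and Mazzieri \cite{AM} used for static metrics, and Stern's form of the Bochner identity together with his regularization \cite{Stern}. The simplification comes from applying Stern's identity \emph{after} the conformal change. The Hessian term can then be discarded, and integration against a hyperbolic secant gives the one estimate that is needed. We use no monotonicity formula and no asymptotic analysis of level sets, and the horizon need not be outermost, stable or spherical. All of these steps are proved in Section 3. Section 4 gives the example that explains the choices made there.

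\section{Volume and the Yamabe constant}

The Ricci bound enters only through the following classical inequality of Ilias \cite{Ilias}; see \cite{DGZ} for a short proof. If $(M^3,\bg)$ is closed and connected and $Ric(\bg)\geq2\bg$, then every $v\in W^{1,2}(M)$ satisfies
\begin{equation}\label{ilias}
\int_M\left(8|\nabla v|_{\bg}^2+6v^2\right)dV_{\bg}
\geq 6\,Vol(M,\bg)^{2/3}\left(\int_Mv^6\,dV_{\bg}\right)^{1/3}.
\end{equation}
We record the consequence used in \cite{Miao06}, where it is attributed to Guan and Wang.

\begin{prop}\label{lower}
If $[g]$ contains a metric of positive Ricci curvature, then
\[
Y(S^3,[g])\geq6\,V_{max}(S^3,[g])^{2/3}.
\]
\end{prop}

\pf Compute the Yamabe constant using any $\bg\in[g]$ with $Ric(\bg)\geq2\bg$. Since $R(\bg)\geq6$, inequality \eqref{ilias} gives $Y(S^3,[g])\geq6\,Vol(S^3,\bg)^{2/3}$. Now take the supremum over $\bg$. \finish

\section{What a horizon implies for the Yamabe constant}

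We shall use the transformation laws
\begin{equation}\label{conf}
L_g(wf)=w^5L_{w^4g}f,\qquad H_{w^4g}=w^{-2}\left(H_g+4\,\partial_\nu\log w\right),
\end{equation}
where $H$ is the mean curvature of a surface and $\nu$ is its $g$-unit normal. We also use the standard bounds
\begin{equation}\label{pole}
G\geq c\,r^{-1},\qquad|\nabla G|_g\leq C\,r^{-2}
\end{equation}
near $P$, where $r$ is the $g$-distance to $P$ and $c>0$ (see \cite[\S6]{LP}).

\begin{prop}\label{upper}
Let $g$ be a metric on $S^3$ with $R(g)>0$. If $(S^3\setminus\{P\},G^4g)$ contains a horizon, then
\[
Y(S^3,[g])<6\pi^{4/3}.
\]
\end{prop}

\pf Let $\Sigma$ be a connected component of the horizon. It divides $S^3$ into two connected open sets. Let $\Omega$ be the one that does not contain $P$, and put $D=S^3\setminus\Omega$ and $N=D\setminus\{P\}$.

\step{Step 1: the conformal change.} Since $R(g)>0$, the Dirichlet problem
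\[
L_gF_-=0\ \text{ in }D,\qquad F_-=G\ \text{ on }\Sigma
\]
has a smooth solution on the compact domain $D$. By the maximum principle, $0<F_-<G$ on $N\setminus\Sigma$, and $F_-(P)>0$. So $F_+=2G-F_-$ is a second positive solution of $L_gF=0$ on $N$. Define on $N$
\[
s=\log\frac{F_+}{F_-},\qquad w=\sqrt{F_+F_-},\qquad k=w^4g.
\]
The function $s$ vanishes on $\Sigma$, is positive elsewhere, and tends to $\infty$ at $P$. In particular it is proper. By \eqref{pole},
\begin{equation}\label{decay}
e^{-s}=O(r),\qquad|\nabla s|_g=O(r^{-1})\qquad\text{near }P.
\end{equation}

Because $w^2=G^2-(G-F_-)^2$, the functions $w$ and $G$ agree to first order along $\Sigma$. Hence $\Sigma$ is also minimal for $k$, by \eqref{conf}. Moreover $F_\pm=we^{\pm s/2}$, so \eqref{conf} gives $L_ke^{\pm s/2}=0$. This reads $R(k)=2|\nabla s|_k^2\pm4\Delta_ks$ for both signs, that is,
\begin{equation}\label{system}
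\Delta_ks=0,\qquad R(k)=2|\nabla s|_k^2.
\end{equation}
In Steps 2 and 3, all quantities refer to $k$ unless marked otherwise. We write $q=|\nabla s|$ and $\Sigma_t=\{s=t\}$.

\step{Step 2: the level sets.} Let $t>0$ be a regular value of $s$. The complement of $\Sigma_t$ in $S^3$ is the disjoint union of the open sets $\{s>t\}\cup\{P\}$ and $\{s<t\}\cup\Omega$. Every component of the first contains $P$, and every component of the second contains the connected set $\bar\Omega$. Otherwise $s$ would be harmonic on that component and equal to $t$ on its boundary, hence identically $t$. Thus $S^3\setminus\Sigma_t$ has exactly two components, and $\Sigma_t$ is connected by Alexander duality. Its Gauss curvature $K$ therefore satisfies $\int_{\Sigma_t}K\leq4\pi$.

Next we recall Stern's computation. Where $q>0$, let $\nu=\nabla s/q$, and let $A$ and $H$ be the second fundamental form and the mean curvature of the level set. Then $qA$ is the tangential part of $\nabla^2s$, and $\nabla q=\nabla^2s(\nu,\cdot)$. Since $s$ is harmonic,
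\begin{equation}\label{hess}
\partial_\nu q=-qH,\qquad|\nabla^2s|^2=q^2\left(|A|^2-H^2\right)+2|\nabla q|^2.
\end{equation}
Substitute this and the Gauss equation $2Ric(\nu,\nu)=R-2K+H^2-|A|^2$ into Bochner's formula. Using \eqref{system}, we obtain
\begin{align*}
q\Delta q&=|\nabla^2s|^2-|\nabla q|^2+q^2Ric(\nu,\nu)\\
&=\tfrac12|\nabla^2s|^2+q^2\left(\tfrac12R-K\right)\ \geq\ q^2\left(q^2-K\right).
\end{align*}
Consequently, for every regular value $t>0$,
\begin{equation}\label{level}
\int_{\Sigma_t}\frac{\Delta q}{q}\geq\int_{\Sigma_t}q^2-4\pi.
\end{equation}

\step{Step 3: one integration by parts.} Let $\zeta\geq0$ be smooth and compactly supported on $[0,\infty)$, with $\zeta'(0)=0$. We claim that
\begin{equation}\label{weak}
\int_N(\zeta-\zeta'')(s)\,q^3\,dV\leq4\pi\int_0^\infty\zeta(t)\,dt.
\end{equation}
To allow for critical points of $s$, put $q_\ep=\sqrt{q^2+\ep}$ with $\ep>0$. On $\Sigma$ we have $q>0$ by the Hopf lemma and $H=0$, so $\partial_\nu q_\ep=0$ by \eqref{hess}. As $\zeta'(0)=0$, Green's identity has no boundary terms, and
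\begin{equation}\label{green}
\int_N\zeta(s)\,\Delta q_\ep\,dV=\int_N\zeta''(s)\,q^2q_\ep\,dV.
\end{equation}
Choose $\Lambda\geq0$ with $Ric\geq-\Lambda k$ on the compact support of $\zeta(s)$. On that set, Bochner's formula and $|\nabla q_\ep|\leq|\nabla^2s|$ give $q_\ep\Delta q_\ep\geq-\Lambda q^2$, so $\Delta q_\ep+\Lambda q\geq0$. By \eqref{green} and the coarea formula,
\[
\int_N\left(\zeta''(s)\,q^2q_\ep+\Lambda\zeta(s)\,q\right)dV
\geq\int_0^\infty\zeta(t)\int_{\Sigma_t}\left(\frac{\Delta q_\ep}{q}+\Lambda\right)dt,
\]
where $t$ runs over the regular values, which have full measure by Sard's theorem. The integrand on the right is nonnegative, and $\Delta q_\ep\to\Delta q$ uniformly on each regular level set as $\ep\to0$. Fatou's lemma and \eqref{level} yield
\[
\int_N\left(\zeta''(s)\,q^3+\Lambda\zeta(s)\,q\right)dV
\geq\int_0^\infty\zeta(t)\left(\int_{\Sigma_t}(q^2+\Lambda)-4\pi\right)dt.
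\]
By the coarea formula again, the terms containing $\Lambda$ cancel and \eqref{weak} follows.

Now let $\eta(t)=\sech t$, so that
\[
\eta'(0)=0,\qquad\eta-\eta''=2\eta^3,\qquad\int_0^\infty\eta\,dt=\frac\pi2.
\]
Apply \eqref{weak} to $\zeta(t)=\chi(t-T)\eta(t)$, where $T>0$ and $\chi\geq0$ is a fixed smooth function equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Then $|\zeta|+|\zeta''|\leq C\eta$ with $C$ independent of $T$. The measure $q^3dV_k$ equals $|\nabla s|_g^3dV_g$, and $\eta(s)|\nabla s|_g^3=O(r^{-2})$ is $g$-integrable by \eqref{decay}. So we may let $T\to\infty$ by dominated convergence. The result is
\begin{equation}\label{key}
\int_N\rho^3\,dV_g\leq\pi^2,\qquad\text{where }\rho=\eta(s)|\nabla s|_g.
\end{equation}

\step{Step 4: the test function.} Let $f=\sqrt\eta$, which satisfies $-8f''+2f=6\eta^2f$. Define
\[
\phi=wf(s)\ \text{ on }N,\qquad\phi=G\ \text{ on }\Omega.
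\]
Since $f(0)=1$ and $f'(0)=0$, the two pieces agree to first order along $\Sigma$. Near $P$ we have $\phi=\sqrt2\,F_-(1+e^{-2s})^{-1/2}$, which has bounded gradient by \eqref{decay}. Thus $\phi$ extends to a positive Lipschitz function on $S^3$.

By \eqref{system}, $L_kf(s)=6\eta(s)^2|\nabla s|_k^2f(s)$. In view of \eqref{conf}, this means
\[
L_g\phi=6\rho^2\phi\ \text{ on }N,\qquad\text{while}\qquad L_g\phi=0\ \text{ on }\Omega.
\]
Multiply by $\phi$ and integrate by parts on both sides of $\Sigma$. The terms on $\Sigma$ cancel, and the term on a small sphere about $P$ tends to zero. H\"older's inequality and \eqref{key} then give
\begin{align*}
\int_{S^3}\left(8|\nabla\phi|_g^2+R(g)\phi^2\right)dV_g
=6\int_N\rho^2\phi^2\,dV_g
&\leq6\pi^{4/3}\left(\int_N\phi^6\,dV_g\right)^{1/3}\\
&<6\pi^{4/3}\left(\int_{S^3}\phi^6\,dV_g\right)^{1/3}.
\end{align*}
The last inequality is strict because $\phi>0$ on the nonempty open set $\Omega$. \finish

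\bigskip

\noindent\emph{Proof of the Theorem}: We may take $g$ itself to have positive Ricci curvature, since this only rescales the blow-up. The hypothesis says that $V_{max}(S^3,[g])\geq\pi^2$, so $Y(S^3,[g])\geq6\pi^{4/3}$ by Proposition \ref{lower}. By Proposition \ref{upper}, no horizon exists. \finish

\bigskip

\noindent\textbf{Remark.} Closed \emph{immersed} minimal surfaces are excluded as well. Indeed, if a complete asymptotically flat $3$-manifold contains one, then it contains an embedded one, namely a boundary component of its trapped region \cite[Lemma 4.1]{HI}. The proof in \cite{Miao06} begins with this standard fact. Here it is needed only for this remark.

\section{An example with equality}

The choices in Section 3 come from the round projective space, which is also the model in \cite{BN}. It has $Ric=2g$ and volume $\pi^2$. View it as the hemisphere $D=\{r\leq\pi/2\}\subset\mS$ with antipodal boundary points identified. Its Green's function at the center is
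\[
G=\frac{1}{2\sin(r/2)}+\frac{1}{2\cos(r/2)}.
\]
The equator $\Sigma$ is minimal for $G^4g$, because $\partial_rG=0$ there. The construction in Step 1 gives
\[
F_-=\frac1{\cos(r/2)},\qquad F_+=\frac1{\sin(r/2)},\qquad s=\log\cot\frac r2,\qquad k=4\left(ds^2+g_{\mathbb S^2}\right).
\]
So $k$ is a round half-cylinder, and the Hessian discarded in Step 2 is zero. Also $\eta(s)=\sin r$, whence $\rho\equiv1$ and $\phi\equiv\sqrt2$. Equality holds in \eqref{key}, whose left side is now the volume of the hemisphere, and in H\"older's inequality.

The strict inequality at the end of Step 4 is the only one that fails here. The equator descends to a one-sided minimal surface, which encloses no region $\Omega$. In $S^3$ every closed embedded surface encloses a region, and this is why the Theorem includes the borderline value $V_{max}=\frac12Vol(\mS)$.

\begin{thebibliography}{99}

\bibitem{AM} V. Agostiniani and L. Mazzieri, \emph{On the geometry of the level sets of bounded static potentials}, Comm. Math. Phys. 355 (2017), 261--301.

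\bibitem{AMO} V. Agostiniani, L. Mazzieri and F. Oronzio, \emph{A Green's function proof of the positive mass theorem}, Comm. Math. Phys. 405 (2024).

\bibitem{BO} R. Beig and N. \'O Murchadha, \emph{Trapped surfaces due to concentration of gravitational radiation}, Phys. Rev. Lett. 66 (1991), 2421--2424.

\bibitem{BN} H. Bray and A. Neves, \emph{Classification of prime 3-manifolds with Yamabe invariant greater than $\mathbb{RP}^3$}, Ann. of Math. 159 (2004), 407--424.

\bibitem{DGZ} L. Dupaigne, I. Gentil and S. Zugmeyer, \emph{Sobolev's inequality under a curvature-dimension condition}, arXiv:2011.07840.

\bibitem{HI} G. Huisken and T. Ilmanen, \emph{The inverse mean curvature flow and the Riemannian Penrose inequality}, J. Differential Geom. 59 (2001), 353--437.

\bibitem{Ilias} S. Ilias, \emph{Constantes explicites pour les in\'egalit\'es de Sobolev sur les vari\'et\'es riemanniennes compactes}, Ann. Inst. Fourier 33 (1983), no. 2, 151--165.

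\bibitem{LP} J. Lee and T. Parker, \emph{The Yamabe problem}, Bull. Amer. Math. Soc. 17 (1987), 37--91.

\bibitem{MY} L. Mazurowski and X. Yao, \emph{The Yamabe invariant of $\mathbb{RP}^3$ via harmonic functions}, arXiv:2305.00854.

\bibitem{Miao06} P. Miao, \emph{A note on existence and non-existence of minimal surfaces in some asymptotically flat 3-manifolds}, arXiv:math/0601480.

\bibitem{Miao22} P. Miao, \emph{Mass, capacitary functions, and the mass-to-capacity ratio}, arXiv:2207.03467.

\bibitem{MW} O. Munteanu and J. Wang, \emph{Comparison theorems for 3D manifolds with scalar curvature bound}, Int. Math. Res. Not. (2023).

\bibitem{Oronzio} F. Oronzio, \emph{ADM mass, area and capacity in asymptotically flat 3-manifolds with nonnegative scalar curvature}, arXiv:2208.06688.

\bibitem{SY} R. Schoen and S.-T. Yau, \emph{The existence of a black hole due to condensation of matter}, Comm. Math. Phys. 90 (1983), 575--579.

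\bibitem{Stern} D. Stern, \emph{Scalar curvature and harmonic maps to $S^1$}, J. Differential Geom. 122 (2022), 259--269.

\bibitem{Yan} Y. Yan, \emph{The existence of horizons in an asymptotically flat 3-manifold}, Math. Res. Lett. 12 (2005), 219--230.

\end{thebibliography}

\end{document}
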